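\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\SM}{\mathbf{Sm}_k}
\newcommand{\flag}{\mathcal{F}\ell\,}
\newcommand{\pflag}[1]{\mathcal{F}\ell_{\widehat{#1}}\,}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{The Thom-Porteous formula for connective $K$-theory
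using linear forms on $\PP^1$-bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Hudson's formulas for Bott-Samelson classes in
algebraic cobordism and for Schubert varieties and degeneracy loci in
connective $K$-theory. The theorem that Schubert varieties have rational
singularities is replaced by the fact that a minor is linear in each of its
rows. The reducedness and Cohen-Macaulayness of Schubert varieties and the
push-forward formula for $\PP^1$-bundles are proved along the way.

\vspace*{1\baselineskip}
\noindent\textit{Key Words:} Connective $K$-theory, Algebraic cobordism,
Schubert varieties, Degeneracy loci.

\noindent\textit{Mathematics Subject Classification 2020:} Primary: 14M15;
Secondary: 14C17, 14M12, 19E15.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof of the Thom-Porteous formula
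for connective $K$-theory and of the two theorems on flag bundles behind it. A
formula of this type computes, in terms of Chern classes, the class of the
locus $D_r(h)$ on which a map of vector bundles $h$ has rank at most $r$.
Fulton \cite{Fulton} showed how to derive the Chow ring version from a
recursion for the classes of the Schubert varieties $\Omega_w$ of a flag
bundle. His method was carried over to the Grothendieck ring by Fulton-Lascoux
\cite{FL} and Buch \cite{Buch}, and by Hudson \cite{Hudson} to algebraic
cobordism $\Omega^*$ and connective $K$-theory $CK^*$.

Here are Hudson's results; the definitions are recalled in sections 2 and 3.
Let $V$ be a vector bundle of rank $n$ on a smooth scheme $X$, with a full
flag $V_1\subset\dots\subset V_n=V$. Let $Q_n\onto\dots\onto Q_1$ be the
universal quotients on the flag bundle $\flag V$, and set
\[
M_i=\Ker(Q_i\to Q_{i-1}),\quad L_j=V_j/V_{j-1},\quad
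x_i=c_1(M_i),\quad y_j=c_1(L_j).
\]
We write $\oplus$ and $\ominus$ for the sum and the difference in the formal
group law of the theory at hand, and $A_i$ for the associated divided
difference operators.

\begin{theorem}\label{thm BS}
For every tuple $I=(i_1,\dots,i_l)$ with entries in $\{1,\dots,n-1\}$, the
push-forward class of the Bott-Samelson resolution $R_I\to\flag V$ is
\[
\mathcal{R}_I=A_{i_l}\cdots A_{i_1}[\Omega_{w_0}],\qquad\text{where}\quad
[\Omega_{w_0}]=\prod_{i+j\le n}(x_i\ominus y_j).
\]
This holds in $\Omega^*(\flag V)$, and likewise in every oriented cohomology
theory.
\end{theorem}

In connective $K$-theory every Schubert variety has a fundamental class, and
it is given by a double $\beta$-polynomial $\HH_w$ of Fomin and Kirillov.

\begin{theorem}\label{thm Schubert}
For every $w\in S_n$ one has
$[\Omega_w]=\HH_w(\mathbf{x},\ominus\mathbf{y})$ in $CK^*(\flag V)$.
\end{theorem}

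The same formula holds for degeneracy loci of flagged bundles (theorem
\ref{thm loci}), and it has the following special case.

\begin{corollary}[Thom-Porteous formula]\label{cor TP}
Let $h:E\to F$ be a map of vector bundles of ranks $e$ and $f$ on $X\in\SM$,
and let $0\le r\le\min(e,f)$. If $D_r(h)$ has codimension $(e-r)(f-r)$, then
\[
[D_r(h)]=\mathfrak{D}^{CK}_{(e,f,r)}(c_i(F),c_j(E^\vee))
\quad\text{in } CK^*(X).
\]
\end{corollary}

The proofs in \cite{Hudson} have two substantial inputs. One is the
push-forward formula for $\PP^1$-bundles, taken from Vishik \cite{Vishik} and
Hornbostel-Kiritchenko \cite{HK}. The other is Ramanathan's theorem
\cite{Ramanathan}, proved by Frobenius splitting, that Schubert varieties have
rational singularities. The later determinantal formulas for special
permutations \cite{HIMN,Anderson} also go through rational singularities.
Several substitutes for Ramanathan's argument are known. Knutson and Miller
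\cite{KM} use Gr\"obner bases and the combinatorics of pipe dreams, and
Knutson \cite{Knutson1,Knutson2} uses degenerations and branchvarieties. The
shortest one known to us, and the closest to this paper, is due to Brion
\cite{Brion}, following Seshadri \cite{Seshadri}. It uses induced linearised
sheaves, normalisation, Zariski's main theorem and Grothendieck duality. As it
deals with reduced varieties, applying it to degeneracy loci requires a
separate theorem, namely that the rank conditions define reduced schemes.

We work with the rank conditions themselves. If $w(i)>w(i+1)$, then
$\Omega_{ws_i}$ is a $\PP^1$-bundle, and the minors which cut out $\Omega_w$
in it are linear forms in the fibre coordinates. They have a common zero on
the generic fibre, so they are proportional. Hence the ideal of $\Omega_w$ is
the twist by $\OO(-1)$ of a sheaf on the base. This one observation gives the
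recursion for the classes $[\Omega_w]$, and it also shows that the schemes
$\Omega_w$ are reduced and Cohen-Macaulay. No resolution, normality, duality
or degeneration is involved. The push-forward formula is then read off from a
single linear relation, supplied by the diagonal. Apart from basic commutative
algebra, we use only the formal properties of oriented theories, the
set-theoretic Bruhat decomposition, and the results needed to define the two
sides of theorem \ref{thm Schubert}.

Several ideas are borrowed. The recursion, and the passage from flag bundles
to degeneracy loci, follow \cite{Fulton,Hudson}. The study of a Schubert
variety as a divisor in a $\PP^1$-bundle goes back to Kempf \cite{Kempf}.
Proving that a bad locus is empty because it is saturated for all the
$\PP^1$-fibrations is the method of Seshadri and Brion; what is different here
is the reason for the saturation. Lemma \ref{lem forms} is a homogeneous
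version of an isomorphism of ideals used in liaison theory \cite{KR}. The
diagonal is used to compute push-forwards in \cite[\S5]{Deglise} for
projective spaces, and in \cite[\S2.1]{HK} as one term of a double point
relation.

Section 2 lists the facts we need about oriented theories. Section 3 sets up
the geometry and contains the main step, proposition \ref{prop main}. The
formulas are deduced in section 4. The appendix checks two formal properties
of the polynomials $\HH_w$, which are needed only for degeneracy loci.

\paragraph*{Notations and conventions:}
The field $k$ has characteristic $0$, all schemes are quasi-projective over
$k$, and $\SM$ is the category of smooth ones. We may and do take $X$
connected. Pull-backs of bundles are often left implicit, and $\PP(E)$
parametrises the rank one quotients of $E$. In $S_n$ we denote by $s_i$ the
transposition $(i\ \,i+1)$, by $l(w)$ the length of $w$ and by $w_0$ the
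longest element.

\section{Oriented cohomology theories and fundamental classes}

\paragraph*{Oriented cohomology theories:}
Let $A^*$ be an oriented cohomology theory on $\SM$ in the sense of Levine and
Morel \cite{LM}, for instance $\Omega^*$ or $CK^*$. It has pull-backs and
projective push-forwards, which satisfy the projection formula and commute in
transverse cartesian squares (base change). For $E$ of rank $e$ on $B$, the
powers $1,\xi,\dots,\xi^{e-1}$ of $\xi=c_1(\OO(1))$ form a basis of
$A^*(\PP(E))$ over $A^*(B)$. Chern classes are nilpotent and satisfy the
Whitney formula. There is a formal group law over $A^*(k)$ such that, for line
bundles $L$ and $M$,
\[
c_1(M\otimes L)=c_1(M)\oplus c_1(L),\qquad
c_1(M\otimes L^\vee)=c_1(M)\ominus c_1(L).
\]
If the zero scheme of a map $L\to M$ on $B$ is a smooth divisor
$\iota:D\to B$, then
\begin{equation}\label{eq divisor}
\iota_*1=c_1(M)\ominus c_1(L).
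\end{equation}

\paragraph*{Connective $K$-theory:}
The theory $CK_*=\Omega_*\otimes_{\mathbb{L}}\ZZ[\beta]$ has the formal group
law $a\oplus b=a+b-\beta ab$. It is an oriented Borel-Moore homology theory
\cite[\S5.1]{LM}. Thus it is defined on singular schemes too, and its l.c.i.\
pull-backs commute with projective push-forwards in Tor-independent cartesian
squares.

Fundamental classes are defined through the following theorem of Dai and
Levine \cite[Corollary 6.4]{DL}: for $Z$ of pure dimension $d$, the natural
map $CK_d(Z)\to G_0(Z)$ to the Grothendieck group of coherent sheaves is
bijective. The class $[Z]$ is the preimage of $[\OO_Z]$, and we use the same
symbol for its push-forward to an ambient scheme. The natural map commutes
with projective push-forwards and l.c.i.\ pull-backs. So for a morphism
$g:Z\to Y$ of pure-dimensional schemes the definition gives
\begin{align}
g_*[Z]&=[Y] &&\text{if $g$ is projective, $\dim Z=\dim Y$ and
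  $Rg_*\OO_Z=\OO_Y$},\label{eq push}\\
g^*[Y]&=[Z] &&\text{if $g$ is l.c.i.}\label{eq pull}
\end{align}

\section{Polynomials and Schubert varieties}

\subsection{Divided differences and double $\beta$-polynomials}

Here $x_i$ and $y_j$ are indeterminates. For any formal group law the series
$a\ominus b$ has linear part $a-b$ and vanishes for $a=b$, so
$u(a,b):=(a-b)/(a\ominus b)$ is a power series. Let $\sigma_i$ exchange $x_i$
and $x_{i+1}$, let $\partial_if=(f-\sigma_if)/(x_i-x_{i+1})$, and put
\[
A_i(f):=(1+\sigma_i)\frac{f}{x_i\ominus x_{i+1}}
=\partial_i\bigl(u(x_i,x_{i+1})f\bigr).
\]
The operator $A_i$ is linear over the $\sigma_i$-invariant power series, and
its values are $\sigma_i$-invariant. Directly from the definition,
\begin{equation}\label{eq relation}
A_i(x_i)-x_{i+1}A_i(1)=u(x_i,x_{i+1}).
\end{equation}

For the law of $CK^*$ one has $u(a,b)=1-\beta b$. The double
$\beta$-polynomials \cite{FK} are the elements of
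$\ZZ[\beta][\mathbf{x},\mathbf{y}]$ determined by
\begin{equation}\label{eq def}
\HH_{w_0}=\prod_{i+j\le n}(x_i\oplus y_j),\qquad
\HH_{ws_i}=A_i\HH_w\quad\text{if } w(i)>w(i+1).
\end{equation}

\begin{remark}
Our $\HH_w$ is denoted by $\HH_w^{(-\beta)}$ in \cite{Hudson}. This sign, and
the substitution of $\ominus y_j=c_1(L_j^\vee)$ in theorem \ref{thm Schubert},
are those of \cite[Remark 4.7 and the proof of Proposition 4.11]{Hudson}.
\end{remark}

Given $(e,f,r)$, let $n=e+f-r$ and let $\nu\in S_n$ have the sequence of
values
\[
1,\dots,r,\quad e+1,\dots,n,\quad r+1,\dots,e.
\]
Its length is $(e-r)(f-r)$. By lemma \ref{lem appendix}, $\HH_\nu$ is
symmetric in $x_1,\dots,x_f$ and in $y_1,\dots,y_e$. After the other variables
are set to zero, it becomes a polynomial in the elementary symmetric functions
of these two groups. This polynomial is $\mathfrak{D}^{CK}_{(e,f,r)}$.

\subsection{Degeneracy loci, flag bundles and Bott-Samelson resolutions}

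A condition $\rank\le r$ always stands for the vanishing of the minors of size
$r+1$; in particular this defines the scheme $D_r(h)$. Let $h:E\to F$ be a map
of bundles of rank $n$ with full flags $E_1\subset\dots\subset E_n=E$ and
$F=F_n\onto\dots\onto F_1$. For $w\in S_n$, the degeneracy locus $\Omega_w(h)$
is the subscheme defined by the conditions
\[
\rank(E_j\to F_i)\le r_w(i,j):=\#\{m\le i\mid w(m)\le j\},
\qquad 1\le i,j\le n.
\]
The Schubert variety $\Omega_w\subseteq\flag V$ is the locus obtained from the
identity of $V$ and the flags $V_\bullet$ and $Q_\bullet$. We do not assume
that it is reduced. The scheme $\Omega_{w_0}$ is the section of
$\pi:\flag V\to X$ given by $Q_i=V/V_{n-i}$.

Forgetting $Q_i$ gives a map $\varphi_i:\flag V\to\pflag{i}V$ to a partial
flag bundle. It is the $\PP^1$-bundle $\PP(G_i)$, where
$G_i=\Ker(Q_{i+1}\to Q_{i-1})$, and its tautological sequence is
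\[
0\to M_{i+1}\to G_i\to M_i=\OO(1)\to0.
\]
The Bott-Samelson resolutions $r_I:R_I\to\flag V$ are defined by
$R_\emptyset=\Omega_{w_0}$ and $R_{(I,i)}=R_I\times_{\pflag{i}V}\flag V$, with
$r_{(I,i)}$ the second projection. They are smooth, and
$\mathcal{R}_I:=r_{I*}1$.

Locally on $X$ all these objects are products of $X$ with those attached to a
vector space. For a vector space over an algebraically closed field we use the
following set-theoretic facts about the Bruhat decomposition (see
\cite[Chapter 10]{YT}). Choose a basis with
$V_j=\langle e_1,\dots,e_j\rangle$, and let $p_w$ be the flag with
$Q_i=V/\langle e_{w(i+1)},\dots,e_{w(n)}\rangle$.
\begin{itemize}
\item[(B1)] As a set, $\Omega_w$ is the closure of the orbit of $p_w$ under
the stabiliser of $V_\bullet$. It is irreducible of codimension $l(w)$.
\item[(B2)] Any two flags are joined by a chain of fibres of the maps
$\varphi_i$.
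\end{itemize}
For (B2), note that any two flags are $p_{id}$ and some $p_w$ in a suitable
basis, and that $\varphi_i(p_w)=\varphi_i(p_{ws_i})$.

\subsection{Schubert varieties as zeros of linear forms}

Call a closed subscheme of a $\PP^1$-bundle over $Y$ \emph{linear} if, locally
on $Y$, it is defined by linear forms in the homogeneous fibre coordinates
$s,t$.

\begin{lemma}\label{lem forms}
Let $\varphi:P\to Y$ be a $\PP^1$-bundle over an integral scheme, and let
$Z\ne P$ be a linear subscheme which maps onto $Y$. Then, locally on $Y$, the
ideal sheaf of $Z$ is isomorphic to $\varphi^*N\otimes\OO(-1)$ for a coherent
sheaf $N$. Moreover $Z\to Y$ is an isomorphism over a nonempty open set.
\end{lemma}

\begin{proof}
We may assume that $Y=\Spec R$ and that $Z$ is defined by linear forms
$\lambda_1,\dots,\lambda_m\in R[s,t]$ with $\lambda_1\neq0$. Let $K$ be the
fraction field of $R$. The forms have a common zero in $\PP^1_K$, so
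$\lambda_j=c_j\lambda_1$ with $c_j\in K$. Put $N=\sum_jRc_j\subset K$. Then
\[
(\lambda_1,\dots,\lambda_m)=\lambda_1\cdot N[s,t]\cong N\otimes_RR[s,t](-1)
\]
as graded modules, which is the first claim. After inverting the denominators
of the $c_j$ and a nonzero coefficient of $\lambda_1$, the scheme $Z$ is the
section $\lambda_1=0$.
\end{proof}

\begin{lemma}\label{lem minors}
Let $v(i)<v(i+1)$ and $w=vs_i$. Let $Y\subseteq\pflag{i}V$ be defined by the
conditions $\rank(V_j\to Q_m)\le r_v(m,j)$ with $m\ne i$. Then
$\Omega_v=\varphi_i^{-1}(Y)$ as schemes, and $\Omega_w$ is a linear subscheme
of this $\PP^1$-bundle which maps onto $Y$.
\end{lemma}

\begin{proof}
For the first claim we show that the conditions on $Q_i$ are redundant. In
frames adapted to the flags, the matrix of $V_j\to Q_m$ consists of the first
$m$ rows of that of $V_j\to Q_{m+1}$. If $v(i)\le j$, then
$r_v(i,j)=r_v(i-1,j)+1$, and condition $(i,j)$ follows from condition
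$(i-1,j)$ by expanding the minors along their last row. If $v(i)>j$, then also
$v(i+1)>j$. Hence $r_v(i,j)=r_v(i+1,j)$, and the minors of condition $(i,j)$
are among those of condition $(i+1,j)$.

Since $r_w(m,j)=r_v(m,j)$ for $m\ne i$, the scheme $\Omega_w$ is cut out in
$\varphi_i^{-1}(Y)$ by minors of the maps $V_j\to Q_i$. Locally on
$\pflag{i}V$, trivialise $V_j$ and $Q_{i+1}$ so that $Q_{i-1}$ is the
projection onto the first $i-1$ coordinates. Let $\rho_1,\dots,\rho_{i+1}$ be
the rows of $V_j\to Q_{i+1}$. Then $Q_i=\OO^{i-1}\oplus\OO(1)$, and
$V_j\to Q_i$ has the rows
\[
\rho_1,\ \dots,\ \rho_{i-1},\ s\rho_i+t\rho_{i+1}.
\]
A minor which uses the last row is a linear form in $s,t$. Any other minor is
a function $g$ on the base, and can be replaced by the two forms $gs$ and
$gt$. So $\Omega_w$ is linear. Finally, $\Omega_w$ and $\Omega_v$ have the
same image by (B1), because $\varphi_i$ is proper and equivariant and
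$\varphi_i(p_w)=\varphi_i(p_v)$.
\end{proof}

\begin{proposition}\label{prop main}
Every $\Omega_w$ is reduced and Cohen-Macaulay. In the situation of lemma
\ref{lem minors} one has $R\varphi_{i*}\OO_{\Omega_w}=\OO_Y$.
\end{proposition}

\begin{proof}
The claims can be checked after extending $k$, so let $k$ be algebraically
closed and $X$ connected; points will be closed points. We use induction on
$l=l(w)$. For $l=0$ we have $\Omega_w=\flag V$, so let $l>0$.

For a coherent sheaf $\mathcal{G}$ on $\flag V$ and a point $z$, put
$T_m(\mathcal{G},z)=\Tor_m^{\OO_{\flag V,z}}(\mathcal{G}_z,k)$. By the
Auslander-Buchsbaum formula, the set of points at which $\Omega_w$ is not
Cohen-Macaulay is
\[
\Sigma=\{z\in\flag V\mid T_{l+1}(\OO_{\Omega_w},z)\ne0\}.
\]
We claim that $\Sigma$ is a union of fibres of $\varphi_i$, for every $i$.
Note that if $\mathcal{G}$ has the form $\varphi_i^*N\otimes\OO(d)$ locally on
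$\pflag{i}V$, then by flatness $\dim T_m(\mathcal{G},z)$ depends only on
$\varphi_i(z)$.

If $w(i)<w(i+1)$, then $\OO_{\Omega_w}$ has this form by lemma
\ref{lem minors}, and the claim follows. If $w(i)>w(i+1)$, put $v=ws_i$. By
induction and (B1), $\Omega_v=\varphi_i^{-1}(Y)$ is integral and
Cohen-Macaulay of codimension $l-1$. In particular $Y$ is integral, and lemmas
\ref{lem forms} and \ref{lem minors} give an exact sequence
\begin{equation}\label{eq sequence}
0\to\II\to\OO_{\Omega_v}\to\OO_{\Omega_w}\to0,\qquad
\II\cong\varphi_i^*N\otimes\OO(-1)\ \text{ locally on }\pflag{i}V.
\end{equation}
As $T_m(\OO_{\Omega_v},z)=0$ for $m\ge l$, we get
$T_{l+1}(\OO_{\Omega_w},z)\cong T_l(\II,z)$, and the claim follows again.

By (B2), $\Sigma$ is therefore a union of fibres of $\pi$. But
$\Sigma\subseteq\Omega_w$, which contains no such fibre since $l>0$. So
$\Sigma$ is empty and $\Omega_w$ is Cohen-Macaulay.

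Now take any $i$ with $w(i)>w(i+1)$; there is at least one. By lemma
\ref{lem forms}, $\Omega_w$ has a nonempty reduced open subscheme. Being
irreducible and Cohen-Macaulay, it is reduced. Lastly, $N\otimes\OO(-1)$ has
no cohomology on $\PP^1_R$ for any $R$-module $N$. Thus
$R\varphi_{i*}\II=0$, and (\ref{eq sequence}) gives
$R\varphi_{i*}\OO_{\Omega_w}=R\varphi_{i*}\OO_{\Omega_v}=\OO_Y$.
\end{proof}

\section{The formulas in oriented cohomology theories}

\subsection{Bott-Samelson classes for $\Omega^*$}

Let $A^*$ be any oriented cohomology theory. For a power series
$f\in A^*(X)[[x_1,\dots,x_n]]$, denote by $\overline{f}\in A^*(\flag V)$ its
value at the classes $c_1(M_i)$. Every class has this form, by the projective
bundle formula. So the next result also shows that $A_i$ induces an operator
on $A^*(\flag V)$.

\begin{proposition}\label{prop operator}
One has $\varphi_i^*\varphi_{i*}\overline{f}=\overline{A_i(f)}$ for every $f$.
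\end{proposition}

\begin{proof}
Write $P=\flag V$, $B=\pflag{i}V$, $\Phi=\varphi_i^*\varphi_{i*}$,
$a=c_1(M_i)$ and $b=c_1(M_{i+1})$. Since $a+b$ and $ab$ are the Chern classes
of $G_i$, the value of a $\sigma_i$-invariant series lies in the subring
$A^*(B)$ of $A^*(P)$. Hence both sides of the formula are linear over such
series. Every $f$ can be written as $f_0+f_1x_i$ with $f_0$ and $f_1$
invariant (take $f_1=\partial_if$), so it suffices to treat $f=1$ and $f=x_i$.

Let $p,q:P\times_BP\to P$ be the projections and $\delta$ the diagonal. The
diagonal is the zero scheme of $p^*M_{i+1}\to G_i\to q^*M_i$, so
$\delta_*1=q^*a\ominus p^*b$ by (\ref{eq divisor}). Multiplying by
$u(q^*a,p^*b)$ gives $\delta_*(u(a,b))=q^*a-p^*b$. Apply $p_*$ and use
$p_*q^*=\Phi$:
\[
u(a,b)=\Phi(a)-b\,\Phi(1).
\]
On the other hand $u(a,b)=\overline{A_i(x_i)}-b\,\overline{A_i(1)}$ by
(\ref{eq relation}). The elements $1$ and $b=c_1(G_i)-a$ form a basis of
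$A^*(P)$ over $A^*(B)$. Comparing coefficients gives
$\Phi(a)=\overline{A_i(x_i)}$ and $\Phi(1)=\overline{A_i(1)}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm BS}]
Base change gives
$\mathcal{R}_{(I,i)}=\varphi_i^*\varphi_{i*}\mathcal{R}_I$, so by proposition
\ref{prop operator} only $[\Omega_{w_0}]$ remains to be computed. We use
induction on $n$, the case $n=1$ being trivial. For $0\le j<n$ let $Z_j$ be
the preimage of $\PP(V/V_j)$ under the smooth map $\flag V\to\PP(V)$ given by
$Q_1$. Then $Z_j$ is a smooth divisor in $Z_{j-1}$, the zero scheme of
$L_j\to M_1$. By (\ref{eq divisor}) and the projection formula,
$[Z_{n-1}]=\prod_{j<n}(x_1\ominus y_j)$. Now $Z_{n-1}$ is the flag bundle of
$V_{n-1}$, its universal line bundles are $M_2,\dots,M_n$, and its smallest
Schubert variety is $\Omega_{w_0}$. By induction, the class of $\Omega_{w_0}$
in $Z_{n-1}$ is the product of the $x_i\ominus y_j$ with $i\geq 2$ and
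$i+j\le n$. The projection formula concludes the proof.
\end{proof}

\subsection{Schubert varieties and degeneracy loci for $CK^*$}

\begin{proof}[Proof of theorem \ref{thm Schubert}]
The case $w=w_0$ is part of theorem \ref{thm BS}. Let $w(i)>w(i+1)$ and write
$\Omega_{ws_i}=\varphi_i^{-1}(Y)$. Proposition \ref{prop main} and
(\ref{eq push}) give $\varphi_{i*}[\Omega_w]=[Y]$. By (\ref{eq pull}) and
proposition \ref{prop operator},
\[
[\Omega_{ws_i}]=\varphi_i^*[Y]=\varphi_i^*\varphi_{i*}[\Omega_w]
=A_i[\Omega_w].
\]
This is the recursion (\ref{eq def}).
\end{proof}

\begin{theorem}\label{thm loci}
Let $h:E\to F$ be a map of bundles of rank $n$ with full flags on $X\in\SM$,
and let $w\in S_n$. If $\Omega_w(h)$ has codimension $l(w)$, then in $CK^*(X)$
\[
[\Omega_w(h)]=\HH_w\bigl(c_1(\Ker(F_i\to F_{i-1})),\,
c_1((E_j/E_{j-1})^\vee)\bigr).
\]
\end{theorem}

\begin{proof}
Let $V=E\oplus F$ and $\gamma=(id,h):E\to V$. For $1\le i,j\le n$ put
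\[
V_j=\gamma(E_j),\quad V_{n+j}=\gamma(E)+\Ker(F\to F_{n-j}),\qquad
W_i=F_i,\quad W_{n+i}=(E/E_{n-i})\oplus F.
\]
The quotients $W_\bullet$ define a section $\tau:X\to\flag V$. Regard $w$ as
an element of $S_{2n}$, which does not change $\HH_w$ (lemma
\ref{lem appendix}). If $i>n$ or $j>n$, then $r_w(i,j)=\min(i,j)$ and
condition $(i,j)$ is empty. For $i,j\le n$ the map $V_j\to W_i$ is
$E_j\to F_i$. Hence $\Omega_w(h)=\tau^{-1}(\Omega_w)$.

Locally $\tau(X)$ is defined by $d$ equations, where $d$ is the relative
dimension of $\flag V$. By hypothesis they cut $\Omega_w$ in codimension $d$.
Since $\Omega_w$ is Cohen-Macaulay, they form a regular sequence on it. So
$\tau$ and $\Omega_w\to\flag V$ are Tor-independent, and
$\Omega_w(h)\to\Omega_w$ is a regular embedding. Base change and
(\ref{eq pull}) give $\tau^*[\Omega_w]=[\Omega_w(h)]$, and we apply $\tau^*$
to theorem \ref{thm Schubert}.
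\end{proof}

\begin{proof}[Proof of corollary \ref{cor TP}]
Pull-back to a flag bundle is injective on $CK^*$ and preserves codimensions
and fundamental classes. So we may assume that $E$ and $F$ have full flags.
Add trivial summands to bring both ranks up to $n=e+f-r$, extend $h$ by zero
to a map $h'$, and extend the flags by trivial line bundles, so that $E_e=E$
and $F_f=F$.

We have $\Omega_\nu(h')=D_r(h)$. Indeed $r_\nu(f,e)=r$, so condition $(f,e)$
defines $D_r(h)$. In general $r_\nu(i,j)\ge\min(i,j,r)$. So each of the other
conditions is either empty or given by minors of $h'$ of size greater than
$r$, and these lie in the ideal of $D_r(h)$. Now apply theorem \ref{thm loci}
to $h'$ and $\nu$. The added Chern roots are zero, so its right-hand side is
$\mathfrak{D}^{CK}_{(e,f,r)}(c_i(F),c_j(E^\vee))$.
\end{proof}

\section{Appendix: Stability and symmetry of double $\beta$-polynomials}

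The following properties are well known. We derive them from (\ref{eq def}).

\begin{lemma}\label{lem appendix}
The polynomial $\HH_w$ is unchanged by the inclusion $S_n\subset S_{n+1}$. It
is symmetric in $x_i,x_{i+1}$ if $w(i)<w(i+1)$, and in $y_j,y_{j+1}$ if
$w^{-1}(j)<w^{-1}(j+1)$.
\end{lemma}

\begin{proof}
From $A_i(1)=\beta$ and $A_i(x_i)=1$ we get
\begin{equation}\label{eq remove}
A_i\bigl((x_i\oplus y_j)\,g\bigr)=g\qquad\text{whenever }\sigma_ig=g.
\end{equation}
The longest element of $S_n$ is that of $S_{n+1}$ multiplied on the right by
$s_1\cdots s_n$, each factor lowering the length. Apply $A_1,\dots,A_n$ in
this order to $\prod_{i+j\le n+1}(x_i\oplus y_j)$. By (\ref{eq remove}), the
$i$-th step removes the factor $x_i\oplus y_{n+1-i}$. So the first claim holds
for $w_0\in S_n$, and by the recursion for all $w\in S_n$.

If $w(i)<w(i+1)$, then $\HH_w$ is a value of $A_i$, hence
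$\sigma_i$-invariant. If $w^{-1}(j)<w^{-1}(j+1)$, then $w_0w$ has a reduced
word beginning with $s_{n-j}$, so $\HH_w$ is obtained from $A_{n-j}\HH_{w_0}$
by operators $A_i$. By (\ref{eq remove}),
$A_{n-j}\HH_{w_0}=\HH_{w_0}/(x_{n-j}\oplus y_j)$. This is symmetric in
$y_j,y_{j+1}$, and the operators $A_i$ preserve that symmetry.
\end{proof}

\end{document}
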